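\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\title{The Walsh spectrum of sparse APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Apart from the inverse function, every known APN power function has an exponent that is a quotient of two integers with at most three nonzero binary digits. In odd dimension all of these are almost bent, except for the Dobbertin function. We show that such an exception requires a small prime factor of the dimension. For every fixed bound on the number of digits, \emph{every} APN power function of this kind on $\F_{2^n}$ is almost bent when $n$ has no small prime factor. The same holds for sparse polynomials with binary coefficients. In these dimensions we also prove essentially square-root cancellation in the character sums of sparse polynomials of arbitrary degree and with arbitrary coefficients. As an application, we prove Dobbertin's conjecture on APN exponents for functions of algebraic degree three in all sufficiently large prime dimensions.
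\end{abstract}
\maketitle

\section{Introduction}
The resistance of an S-box to differential and to linear attacks is measured by two different quantities, each with its own class of optimal functions.

\begin{definition}[APN functions]
A function $F\colon\F_{2^n}\to\F_{2^n}$ is \emph{almost perfect nonlinear} (APN) if $F(x+a)+F(x)=b$ has at most two solutions whenever $a\neq0$.
\end{definition}

\begin{definition}[Walsh transform and AB functions]
The \emph{Walsh transform} of $F$ is
\[
W_F(a,b)=\sum_{x\in\F_{2^n}}(-1)^{\Tr(aF(x)+bx)}.
\]
The largest value of $|W_F(a,b)|$ with $a\ne0$ is the \emph{linearity} of $F$. The function is \emph{almost bent} (AB) if $W_F(a,b)\in\{0,\pm2^{(n+1)/2}\}$ whenever $a\neq0$.
\end{definition}

Every AB function is APN. For odd $n$ the converse holds for quadratic functions~\cite{CCZ}, but beyond degree two the APN property is known to say little about the Walsh transform. Even for APN power functions in odd dimension, the general bound on the linearity is of order $2^{3n/4}$~\cite{Carlet18}. The spectra of the known families were found one at a time. The last was that of the Dobbertin function~\cite{Dobbertin}, determined by K\"olsch~\cite{Kolsch}, whose linearity is $2^{3n/5}+2^{2n/5}$. K\"olsch points out that APN functions of still larger linearity would give larger Sidon sets and better codes.

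Table~\ref{tab} lists the known APN exponents in odd dimension other than $-1$, written as quotients; see~\cite{BCCDK} for such representations. Dobbertin conjectured that there are no others up to equivalence. This is known for a fixed exponent as $n\to\infty$~\cite{HM}, and Cheng and Hu~\cite{CH} recently proved it for the exponents $2^t-1$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Family & Exponent & Conditions & AB\\
\midrule
Gold & $2^i+1$ & $\gcd(i,n)=1$ & yes\\
Kasami & $(2^{3i}+1)/(2^i+1)$ & $\gcd(i,n)=1$ & yes\\
Welch & $2^i+3$ & $n=2i+1$ & yes\\
Niho & $3/(2^{3i}+2^i+1)$ & $4i\equiv1\pmod n$ & yes\\
Dobbertin & $(2^{2i}+2^i+1)/(2^i+1)$ & $n=5i$ & no\\
\bottomrule
\end{tabular}
\smallskip
\caption{Known APN exponents for odd $n$, up to powers of $2$ and inversion modulo $2^n-1$. The exponent $-1$ is omitted.}\label{tab}
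\end{table}

All these exponents involve few binary digits, whose positions move with $n$. We determine the Walsh spectrum of all APN functions with this feature, known or not, provided that $n$ has no small prime factor.

\section{Notation and statement of the results}
Throughout, $Q=2^n$ and $L=\F_Q$. On each finite field of characteristic two, $\Tr$ is the absolute trace and $\psi(z)=(-1)^{\Tr(z)}$.

\begin{definition}
A function $f\colon L\to L$ has \emph{type $(w,D)$} if
\[
f(x)=P\bigl(x^{2^{i_1}},\dots,x^{2^{i_w}}\bigr)
\]
for some integers $i_1,\dots,i_w$ and some $P\in L[X_1,\dots,X_w]$ of total degree at most $D$. A \emph{binary parametrization of type $(w,D)$} of $F\colon L\to L$ is an expression $F=B\circ A^{-1}$, where $A$ is a permutation and both $A$ and $B$ have type $(w,D)$, with the same $i_1,\dots,i_w$ and with coefficients in $\F_2$.
\end{definition}

No condition is placed on the positions $i_1,\dots,i_w$. Every function in Table~\ref{tab} has a binary parametrization of type $(3,3)$. Our main result is the following.

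\begin{theorem}\label{thm:main}
For every $w\ge1$ there are $n_0$ and $\eta>0$ with the following property. Let $n\ge n_0$ have no prime factor at most $25^w$, and let $D\le2^{\eta n}$. Then every APN function on $\F_{2^n}$ with a binary parametrization of type $(w,D)$ is almost bent.
\end{theorem}

The Dobbertin function shows that a condition on the prime factors of $n$ is necessary. Within this class, APN functions of large linearity can exist only in dimensions with a small prime factor.

The first step of the proof gives an estimate that needs neither the APN property nor binary coefficients.

\begin{theorem}\label{thm:weil}
Let $f\colon L\to L$ have type $(w,D)$, and let $N\geq1$ be an integer such that $n$ has no prime factor at most $N^w$. If $\Tr\circ f$ is not constant, then
\[
\Bigl|\sum_{x\in L}\psi(f(x))\Bigr|\le12\,(5D)^{N^w+2}\,2^{6n/N}\,2^{n/2}.
\]
In particular, for fixed $w,D$ and prime $n$, the sum is at most $2^{n/2+O(n^{w/(w+1)})}$ in absolute value.
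\end{theorem}

The Weil bound is trivial once the univariate degree of $f$ exceeds $2^{n/2}$. For sparse polynomials of larger degree, Kaufman and Lovett~\cite{KL} obtained a power saving whose exponent decays exponentially with the algebraic degree. The exponent $1/2$ in Theorem~\ref{thm:weil} is optimal by Parseval's identity.

AB exponents satisfy an inequality on binary digit sums~\cite{CCD}. Theorem~\ref{thm:main} makes this inequality available for APN exponents, and we use it to settle the first degree in which Dobbertin's conjecture is open.

\begin{theorem}\label{thm:cubic}
Let $n$ be a sufficiently large prime and let $d$ have binary weight three. Then $x^d$ is APN on $\F_{2^n}$ if and only if $d$ is congruent modulo $2^n-1$ to a power of $2$ times either the Kasami exponent $13$ or the Welch exponent $2^{(n-1)/2}+3$.
\end{theorem}

Our starting point is due to Cheng and Hu~\cite{CH}. They use a short congruence modulo $n$ to describe solutions as fixed points of a root of the Frobenius map, and they discovered that most cohomological weights then cancel. Lemma~\ref{lem:cancel} is their principle, in a form that allows coefficients in $L$. As in~\cite{Kolsch}, we learn about one Walsh transform by placing it in a sequence of sums over other fields. The use of a fourth moment to force finite monodromy follows the idea of Larsen's alternative~\cite{KatzLarsen}.

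\section{Rewriting the sums with a root of the Frobenius map}
Varieties are reduced and taken over $\overline\F_2$. We identify $\overline\QQ_\ell$ with $\CC$ for an odd prime $\ell$, and fix a $2$-adic valuation $v$ on $\overline\QQ$ with $v(2)=1$.

Let $r\ge1$. Extend the coordinates $x_0,\dots,x_{r-1}$ of $\A^r$ by the rule $x_{i+r}=x_i^2$, and define
\[
\Theta(x_0,\dots,x_{r-1})=(x_1,\dots,x_{r-1},x_0^2).
\]
We let $\Theta$ act on each factor of $(\A^r)^k$. Then $\Theta^r$ squares all coordinates. A locally closed subvariety $Y$ is \emph{$h$-stable} if $\Theta^h(Y)=Y$. In that case $Y$ is defined over $\F_{2^h}$, with Frobenius map $(\Theta^h)^r$. We write $Y(h)$ for the set of fixed points of $\Theta^h$ on $Y$.

Suppose that $\gcd(h,r)=1$, and let $\theta$ be the automorphism of $\F_{2^h}$ with $\theta^r(x)=x^2$. If $tr\equiv1\pmod h$, then $\Theta=\Theta^{tr}$ on $\A^r(h)$. Hence
\[
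\F_{2^h}\longrightarrow\A^r(h),\qquad x\longmapsto(x,\theta x,\dots,\theta^{r-1}x)
\]
is a bijection, which we use as an identification.

The map $y\mapsto z=\Theta y+y$ is a double cover of $\A^r$, isomorphic to
\begin{equation}\label{eq:AS}
y_0^2+y_0=z_0+\dots+z_{r-1}.
\end{equation}
If $z\in\A^r(h)$, every coordinate of $\Theta^hy+y=z+\Theta z+\dots+\Theta^{h-1}z$ equals $\Tr(z)$. So there are $1+\psi(z)$ fixed points above $z$.

\begin{lemma}\label{lem:lift}
Let $f$ have type $(w,D)$, and suppose that $n$ has no prime factor at most $N^w$. There is an $r\le N^w$ coprime to $n$ such that, after composing $f$ on the right with an automorphism of $L$, it is the restriction to $\A^r(n)$ of a polynomial map $\tilde f\colon\A^r\to\A^r$ that commutes with $\Theta^n$ and has degree at most
\[
\delta=2D\cdot2^{2n/(Nr)}.
\]
The integer $r$ and the automorphism do not depend on $P$. If $P$ has coefficients in $\F_2$, then $\tilde f$ commutes with $\Theta$.
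\end{lemma}
\begin{proof}
Dirichlet's approximation theorem gives $1\le r\le N^w$ and integers $s_j\equiv ri_j\pmod n$ with $|s_j|\le n/N$. By hypothesis $r$ is coprime to $n$, and $x^{2^{i_j}}=\theta^{s_j}(x)$ on $L$. Replacing $x$ by $\theta^{\lfloor n/N\rfloor}(x)$, we may assume $0\le s_j\le2n/N$. Put
\[
f_i=P^{\theta^i}(x_{s_1+i},\dots,x_{s_w+i}),
\]
where $\theta^i$ acts on the coefficients. Then $f_{i+r}=f_i^2$ and $f_i\circ\Theta^n=f_{i+n}$. For binary coefficients we also have $f_i\circ\Theta=f_{i+1}$. Take $\tilde f=(f_0,\dots,f_{r-1})$.
\end{proof}

We recall three standard facts. Let $Y$ be $h$-stable.

First, if $h\ge r$ and $\mathcal F$ is a constructible complex on $Y$ with an isomorphism $(\Theta^h)^*\mathcal F\cong\mathcal F$, then
\begin{equation}\label{eq:trace}
\sum_{y\in Y(h)}\tr(\Theta^h\mid\mathcal F_y)=\sum_i(-1)^i\tr\bigl(\Theta^h\mid H^i_c(Y,\mathcal F)\bigr).
\end{equation}
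Indeed, $\Theta^h$ extends to $(\mathbb P^1)^{rk}$, where it has finitely many fixed points, and it pulls the maximal ideal of each back into its square. By \cite[Theorem~2.1.3]{Varshavsky}, the local terms in the Lefschetz--Verdier formula for the extension by zero of $\mathcal F$ are therefore the traces on the stalks.

Second, Deligne's theorem~\cite[\S3.3]{Deligne} applies to $(\Theta^h)^r$. Each eigenvalue of $\Theta^h$ on $H^i_c(Y)$ is thus an algebraic integer, all of whose conjugates have absolute value $2^{h\omega/(2r)}$ for a single integer $0\le\omega\le i$.

Third, let $b(Y)=\sum_i\dim H^i_c(Y)$. If $Y\subseteq\A^m$ is defined by $R$ equations of degree at most $\delta$, then Katz~\cite{KatzBetti} proves
\begin{equation}\label{eq:betti}
b(Y)\le6\cdot2^R(R\delta+3)^{m+1}.
\end{equation}

The next lemma recovers information about the first term of a power sum from its growth.

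\begin{lemma}\label{lem:power}
Let $u_j=\sum_\beta m_\beta\beta^j$ be a finite sum with $m_\beta\in\ZZ$ and $\beta\in\overline\QQ^\times$. Fix $M\ge1$ and an absolute value on $\overline\QQ$, and put $c_\alpha=\sum_{\beta^M=\alpha}m_\beta\beta$. If $|u_j|=O(\rho^j)$ along $j\equiv1\pmod M$, then $c_\alpha=0$ whenever $|\alpha|>\rho^M$. If $|u_j|=o(\rho^j)$, this also holds for $|\alpha|=\rho^M$.
\end{lemma}
\begin{proof}
We have $u_{1+iM}=\sum_\alpha c_\alpha\alpha^i$. Inverting a Vandermonde matrix expresses each $c_\alpha\alpha^i$ as a fixed linear combination of finitely many consecutive terms $u_{1+iM},u_{1+(i+1)M},\dots$.
\end{proof}

\section{Counting the fixed points}
In this section $\gcd(h,r)=1$ and $Y$ is $h$-stable. By Eq.~\eqref{eq:trace}, whenever $hj\ge r$ we have
\begin{equation}\label{eq:powersum}
\#Y(hj)=\sum_\beta m_\beta\beta^j,\qquad\sum_\beta|m_\beta|\le b(Y),
\end{equation}
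where $m_\beta$ is the signed multiplicity of $\beta$ as an eigenvalue of $\Theta^h$.

\begin{lemma}[{cf.~\cite[Section~2]{CH}}]\label{lem:cancel}
Let $h\ge r$. Then $\sum_{|\beta|=\rho}m_\beta\beta=0$ unless $\rho$ is an integral power of $2^{h/2}$.
\end{lemma}
\begin{proof}
The sums in Eq.~\eqref{eq:powersum} are integers for all $j\geq1$, so conjugate numbers $\beta$ have the same multiplicity. They also have the same absolute value. Hence
\[
S=\sum_{|\beta|=\rho}m_\beta\beta\qquad\text{and}\qquad S'=\sum_{|\beta|=\rho}m_\beta\beta^{-1}
\]
are rational. Since $\overline\beta=\rho^2\beta^{-1}$, we have $S=\rho^2S'$. If $S\ne0$, then $\rho^2=2^{h\omega/r}$ is rational, so $r\mid\omega$.
\end{proof}

If $Z$ is irreducible and $h$-stable, the degree of $\Theta^h$ on $Z$ has $r$th power $2^{h\dim Z}$. So $\dim Z=er$ for an integer $e$, and $\Theta^h$ acts on the top cohomology of $Z$ by $2^{he}$. Consequently,
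\begin{equation}\label{eq:irreducible}
\#Z(hj)=(1+o(1))\,2^{hje}\qquad(j\to\infty).
\end{equation}
The varieties that we need may be reducible, with components of unknown dimension. The following estimate makes no assumption about them.

\begin{proposition}\label{prop:count}
There is an $M$ with the following properties. If $Y$ has no $h$-stable irreducible closed subvariety, then $Y(hj)=\emptyset$ for $j\equiv1\pmod M$. Otherwise, let $er$ be the largest dimension of such a subvariety, and let $c$ be the number that have this dimension. Then
\begin{equation}\label{eq:asymptotic}
\#Y(hj)=(c+o(1))\,2^{hje}\qquad(j\to\infty,\ j\equiv1\bmod M).
\end{equation}
If moreover $h\ge r$, then $c\le b(Y)$ and
\begin{equation}\label{eq:effective}
\bigl|\#Y(h)-c\,2^{he}\bigr|\le b(Y)\,2^{h(e-1/2)}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal S$ be the smallest collection that contains the irreducible components of $Y$, and the irreducible components of the intersection of any two of its members. It is finite and is permuted by $\Theta^h$. Let $M$ be the order of this permutation.

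Every irreducible closed subset of $Y$ lies in a unique smallest member of $\mathcal S$. If the subset is $hj$-stable with $j\equiv1\pmod M$, this member is $h$-stable. Thus $c$ is finite, and $Y(hj)$ lies in the union of the $h$-stable members. Now Eq.~\eqref{eq:asymptotic} follows from Eq.~\eqref{eq:irreducible}.

Let $h\ge r$. Apply Lemma~\ref{lem:power} to $\#Y(hj)-c\,2^{hje}$. It shows that in the sum $\#Y(h)=\sum m_\beta\beta$, the terms with $|\beta|>2^{he}$ add up to zero and those with $|\beta|=2^{he}$ add up to $c\,2^{he}$. In particular $c\le b(Y)$. By Lemma~\ref{lem:cancel}, the terms with $2^{h(e-1/2)}<|\beta|<2^{he}$ also add up to zero. This proves Eq.~\eqref{eq:effective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weil}]
We may assume $n>1$, so that $r<n$ in Lemma~\ref{lem:lift}. The variety
\[
Y=\{(x,y)\colon\Theta y+y=\tilde f(x)\}
\]
is $n$-stable, and $\#Y(n)=Q+\sum_x\psi(f(x))$. If $Y$ is reducible, it consists of two copies of $\A^r$, which $\Theta^n$ either preserves or interchanges. Then $\Tr\circ f$ is constant.

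Otherwise $e=c=1$, and the sum is at most $b(Y)2^{n/2}$ in absolute value. By Eq.~\eqref{eq:AS}, $Y$ is isomorphic to a hypersurface of degree at most $\delta$ in $\A^{r+1}$. Hence
\[
b(Y)\le12(\delta+3)^{r+2}\le12(5D)^{r+2}2^{6n/N}.
\]
For prime $n$, choose $N=\lfloor n^{1/(w+1)}\rfloor$.
\end{proof}

\section{A lemma on fourth moments over a coset}
The APN property will control a fourth moment on only one coset of a monodromy group. The aim of this section is to describe the traces on that coset. All integrals are taken with respect to invariant probability measures.

\begin{lemma}\label{lem:group}
Let $\widehat K\subseteq\mathrm U(V)$ be a compact group whose identity component $H$ is semisimple and nontrivial. Let $K$ be an open normal subgroup that acts irreducibly on $V$, and let $C$ be a coset of $K$. Suppose that $t(g)=\tr(g)$ is real on $C$ and that $\int_Ct^4\le2$. Then $t$ takes infinitely many values on $C$, and for each $g\in C$ we have
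\[
t(g)=\xi+\xi^{-1},
\]
where $\xi$ is a root of unity times an eigenvalue of $g$.
\end{lemma}
\begin{proof}
Write $V=\bigoplus_{\mu\in\Omega}E_\mu\otimes M_\mu$, where $E_\mu$ is the irreducible representation of $H$ with highest weight $\mu$. The group $K$ is transitive on $\Omega$. So all $\mu\in\Omega$ are nonzero and have the same length for the Killing form.

Fix a component $\Delta=g_0H$ of $C$, and let $\Omega_\Delta$ be the set of weights in $\Omega$ that it fixes. For $\mu\in\Omega_\Delta$, the element $g_0$ acts on $E_\mu\otimes M_\mu$ as $a_\mu\otimes b_\mu$ with unitary factors. With $\kappa_\mu=\tr(b_\mu)$, we get
\[
t(g_0x)=\sum_{\mu\in\Omega_\Delta}\kappa_\mu\tr(a_\mu x\mid E_\mu)\qquad(x\in H).
\]
The traces on the right are orthonormal by Schur's relations.

Consider the Peter--Weyl expansion of $t^2$ as a function of $x$. Its constant term is $\sum|\kappa_\mu|^2$, because $t$ is real. Comparing lengths, we see that $E_{2\mu}$ occurs in $E_\nu\otimes E_{\nu'}$ with $\nu,\nu'\in\Omega$ only if $\nu=\nu'=\mu$, and then exactly once. So the component of $t^2$ of type $2\mu$ is
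\[
\kappa_\mu^2\tr\bigl((a_\mu\otimes a_\mu)x\mid E_{2\mu}\bigr),
\]
which has norm $|\kappa_\mu|^2$. Therefore
\begin{equation}\label{eq:bessel}
\int_\Delta t^4\ge\Bigl(\sum_{\mu\in\Omega_\Delta}|\kappa_\mu|^2\Bigr)^2+\sum_{\mu\in\Omega_\Delta}|\kappa_\mu|^4.
\end{equation}

Now average over $\Delta$. The mean of $\sum|\kappa_\mu|^2$ is $\int_C|t|^2=1$, since $K$ is irreducible. The mean of $\#\Omega_\Delta$ is $1$, since $K$ is transitive. By the Cauchy--Schwarz inequality, both terms on the right of Eq.~\eqref{eq:bessel} have mean at least $1$. So equality holds throughout. It follows that $\sum|\kappa_\mu|^2=1$ on each component and that every $|\kappa_\mu|$ equals $1$. Thus $\Omega_\Delta$ consists of a single weight $\mu$, and $t^2$ has no components besides the two found above.

Choose $g_0\in\Delta$ so that it preserves a pinning of $H$. A power of $g_0$ is then central in $H$, so $g_0$ has finite order. Normalize $a_\mu$ to fix a highest weight vector. Every $g\in\Delta$ is conjugate to some $g_0s$, with $s$ in the identity component of the $g_0$-fixed part of the maximal torus. By Jantzen's twisted character formula~\cite{Jantzen,FSS}, the function $s\mapsto\tr(a_\mu s\mid E_\mu)$ is the irreducible character $\chi_\mu$ of highest weight $\mu$ of a semisimple Lie algebra, the orbit Lie algebra. The same holds for $2\mu$. We conclude that
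\[
\chi_\mu^2=\kappa_\mu^{-2}+\chi_{2\mu}.
\]
Hence $\kappa_\mu^2=1$, and the exterior square of $\chi_\mu$ is the trivial character. So $\chi_\mu$ has dimension two, and $t(g)=\xi+\xi^{-1}$ with $\xi=\kappa_\mu\mu(s)$. This function of $s$ is not constant. Finally, $g_0s$ acts on the highest weight space of $E_\mu\otimes M_\mu$ as $\mu(s)b_\mu$, and $b_\mu$ has finite order.
\end{proof}

\section{The Walsh transform of a sparse APN function}
We now prove Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:lift} with $N=25$ to $A$ and $B$. The common automorphism does not change $F=B\circ A^{-1}$. We obtain a map
\[
\pi=(\tilde B,\tilde A)\colon\A^r\longrightarrow\A^{2r}
\]
that commutes with $\Theta$. For $h$ coprime to $r$ and $\lambda=(a,b)\in\A^{2r}(h)=\F_{2^h}^2$, put
\[
W_h(\lambda)=\sum_{z\in\A^r(h)}\psi\bigl(a\tilde B(z)+b\tilde A(z)\bigr).
\]
Then $W_n=W_F$. The plan is to show that the sums $W_h$ have the same fourth moment as $W_F$ asymptotically, that this makes them divisible by $2^{(h+1)/2}$, and that the divisibility passes back to $W_F$.

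\subsection{Moments over other fields}
For $k=2,4$ let
\[
Y_k=\{(z_1,\dots,z_k)\colon\pi(z_1)+\dots+\pi(z_k)=0\}.
\]
Since $A$ is a permutation and $F$ is APN,
\begin{equation}\label{eq:APN}
\#Y_2(n)=Q,\qquad\#Y_4(n)=3Q^2-2Q.
\end{equation}
By Eq.~\eqref{eq:betti}, there is a constant $C_w$ with
\[
b(Y_k)\le6\cdot4^r(2r\delta+3)^{4r+1}\le C_wD^{5r}2^{2n/5}.
\]
We choose $n_0$ and $\eta$ so that this is at most $\sqrt Q/4$. Comparing Eq.~\eqref{eq:APN} with Eq.~\eqref{eq:effective} for $h=n$ then gives
\begin{equation}\label{eq:ec}
(e,c)=(1,1)\ \text{ for }Y_2,\qquad(e,c)=(2,3)\ \text{ for }Y_4.
\end{equation}
These subvarieties are the obvious ones, on which the $z_i$ agree in pairs. They are $1$-stable, and every $1$-stable subvariety is $n$-stable. So Eq.~\eqref{eq:ec} holds for $h=1$ as well.

From now on $n$ and $F$ are fixed, and implied constants may depend on them. We fix a multiple $M$ of $2r$, which will be replaced by a multiple finitely many times. Call $h\ge r$ \emph{admissible} if $h=j$ or $h=nj$ with $j\equiv1\pmod M$. Eq.~\eqref{eq:asymptotic} and character orthogonality give, for $h\equiv1\pmod M$,
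\begin{equation}\label{eq:moments}
\sum_{\lambda\ne0}W_h(\lambda)^2=(1+o(1))2^{3h},\qquad
\sum_{\lambda\ne0}W_h(\lambda)^4=(2+o(1))2^{4h}.
\end{equation}

\subsection{Relating the sums to an irreducible sheaf}
Let $X$ be the closure of the image of $\pi$. It is irreducible, $1$-stable and not a point, so $\dim X=r$. Let $\mathcal I$ be its intersection complex, normalized to be the constant sheaf in degree zero on the smooth locus.

The Fourier transform preserves irreducible perverse sheaves and purity, and it commutes with duality because $\psi=\overline\psi$; see~\cite[\S1.3]{Laumon}. Hence there is a dense $1$-stable open set $U\subseteq\A^{2r}\setminus\{0\}$ on which the groups
\[
H^i_c\bigl(X,\mathcal I\otimes\mathcal L_\psi(\lambda\cdot p)\bigr)
\]
vanish for $i\ne r$ and form a lisse sheaf $\mathcal V$ for $i=r$. Here $p$ is the variable on $X$. The sheaf $\mathcal V$ is zero or geometrically irreducible. It is pure of weight $r$, and $\mathcal V^\vee\cong\mathcal V(r)$. The map $\Theta$ is a universal homeomorphism and lifts to the cover~\eqref{eq:AS}, so we also have an isomorphism $\Theta^*\mathcal V\cong\mathcal V$.

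\begin{proposition}\label{prop:sheaf}
For admissible $h$ and $\lambda\in U(h)$,
\[
W_h(\lambda)=(-1)^r\tr(\Theta^h\mid\mathcal V_\lambda).
\]
Moreover, $\mathcal V\neq0$.
\end{proposition}
\begin{proof}
Choose a smooth dense $1$-stable open set $X^0\subseteq X$ over which $\pi$ is finite \'etale up to a universal homeomorphism. Its monodromy group $\Gamma$ is transitive on a fibre. On the fibres above $X^0(h)$, the map $\Theta^h$ acts through elements of a single coset of $\Gamma$.

On this coset the mean number of fixed points is $1$. The mean number of fixed ordered pairs is the number of $h$-stable components of $Y_2$ over $X^0$. For admissible $h$ this is also $1$, by Eq.~\eqref{eq:ec}. So the variance is zero, and each point of $X^0(h)$ has exactly one preimage in $\A^r(h)$.

Both $X\setminus X^0$ and its preimage have dimension less than $r$. By Proposition~\ref{prop:count}, they contain $O(1)$ fixed points of $\Theta^h$. The stalks of $\mathcal I$ have weights at most $r-1$, so the traces of $\Theta^h$ on them are $o(2^{h/2})$. Fix $h$ and $\lambda\in U(h)$, and apply these remarks to $hj$. By Eq.~\eqref{eq:trace},
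\begin{equation}\label{eq:approx}
W_{hj}(\lambda)=(-1)^r\tr(\Theta^{hj}\mid\mathcal V_\lambda)+o(2^{hj/2})\qquad(j\equiv1\bmod M).
\end{equation}

As in the proof of Theorem~\ref{thm:weil}, the number $2^{hj}+W_{hj}(\lambda)$ counts fixed points on an $h$-stable variety. Thus $W_{hj}(\lambda)=\sum m_\beta\beta^j$, and Lemma~\ref{lem:cancel} applies to this sum. By Eq.~\eqref{eq:approx} and Lemma~\ref{lem:power},
\[
\sum_{|\beta|\ge2^{h/2}}m_\beta\beta=(-1)^r\tr(\Theta^h\mid\mathcal V_\lambda).
\]
By Lemma~\ref{lem:cancel}, the only other terms that can contribute to $W_h(\lambda)$ have $|\beta|=1$. These $\beta$ are roots of unity. The Boolean function defining $W_{hj}(\lambda)$ has algebraic degree at most $D$, so Ax's theorem~\cite{Ax} gives $v(W_{hj}(\lambda))\ge hj/D$. By the $2$-adic case of Lemma~\ref{lem:power}, the roots of unity contribute zero. This proves the formula.

Finally, Proposition~\ref{prop:count} shows that
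\begin{equation}\label{eq:outside}
\#(\A^{2r}\setminus U)(h)=O(2^h)
\end{equation}
for admissible $h$. By the Cauchy--Schwarz inequality, these points contribute $O(2^{5h/2})$ to the first sum in Eq.~\eqref{eq:moments}. Hence $\mathcal V\ne0$.
\end{proof}

\subsection{The monodromy is finite}
Let $G$ be the geometric monodromy group of $\mathcal V$, acting on a fibre $V$. Its identity component is semisimple~\cite[1.3.9]{Deligne}. The isomorphism $\Theta^*\mathcal V\cong\mathcal V$, multiplied by $2^{-1/2}$, determines a coset $\gamma G$ in the normalizer of $G$. For $\lambda\in U(h)$, the operator $2^{-h/2}\Theta^h$ on $\mathcal V_\lambda$ is conjugate to an element $g_\lambda\in\gamma^hG$.

Since $G$ is irreducible and has finite outer automorphism group, a power of $\gamma$ is a scalar times an element of $G$. This scalar is a root of unity, because $G$ and $\gamma^r$ preserve the pairing on $V$. So $G$ has finite index in $\widehat G=\langle G,\gamma\rangle$. We may assume that the index divides $M$.

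\begin{proposition}\label{prop:finite}
The group $\widehat G$ is finite.
\end{proposition}
\begin{proof}
Suppose not. Let $\widehat K$ be a maximal compact subgroup of $\widehat G$, and put $K=\widehat K\cap G$ and $C=\widehat K\cap\gamma G$. In this proof $h\equiv1\pmod M$. By purity, the semisimple part of $g_\lambda$ is conjugate to an element of $C$. By Proposition~\ref{prop:sheaf}, its trace is
\[
t(g_\lambda)=(-1)^r2^{-h/2}W_h(\lambda).
\]

Apply Eq.~\eqref{eq:trace} to tensor products of copies of $\mathcal V$ and its dual. By Deligne's theorem only the top cohomology, which is the space of $G$-coinvariants, contributes in the limit. So the average over $U(h)$ of any polynomial in $t(g_\lambda)$ and $\overline{t(g_\lambda)}$ tends to the corresponding integral over $C$. In particular $t$ is real on $C$, and $\int_Ct^4\le2$ by Eq.~\eqref{eq:moments}. Lemma~\ref{lem:group} gives
\begin{equation}\label{eq:tworoots}
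W_h(\lambda)=(-1)^r2^{h/2}(\xi+\xi^{-1}),
\end{equation}
where $|\xi|=1$ and $(2^{h/2}\xi)^r$ is a root of unity times an eigenvalue of the Frobenius map of $\F_{2^h}$ on $\mathcal V_\lambda$.

We now use a finiteness theorem for slopes~\cite{DK,Kedlaya}. For a lisse sheaf with algebraic Frobenius eigenvalues on a smooth variety over a finite field, the rational numbers $v(\alpha)/\deg x$ take only finitely many values as $x$ runs through the closed points and $\alpha$ through the Frobenius eigenvalues at $x$. After enlarging $M$, we therefore have $v(\xi)/h\in M^{-1}\ZZ$ for all $h$ and $\lambda$.

Assume that $v(\xi)\ne0$. Eq.~\eqref{eq:tworoots} gives
\[
v(W_h(\lambda))=h\rho,\qquad\rho=\frac12-\frac{|v(\xi)|}{h}\in M^{-1}\ZZ,\qquad\rho<\frac12.
\]
Here $h\rho$ is a nonnegative integer and $h$ is coprime to $M$. So $\rho$ is an integer, and hence $\rho=0$. But $W_h(\lambda)$ is a sum of $2^h$ signs and is even, a contradiction.

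Thus $v(\xi)=0$. As $h$ is odd, $2^{(h+1)/2}$ divides $W_h(\lambda)$. Since $|t(g_\lambda)|\le2$, we get $t(g_\lambda)^2\in\{0,2\}$ for all $\lambda\in U(h)$. In the limit, $\int_Ct^2(t^2-2)^2=0$. So $t$ takes only finitely many values on $C$, contrary to Lemma~\ref{lem:group}.
\end{proof}

\subsection{Returning to the original field}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=nj$ with $j\equiv1\pmod M$. By Propositions~\ref{prop:sheaf} and~\ref{prop:finite},
\begin{equation}\label{eq:divisible}
v(W_h(\lambda))\ge h/2
\end{equation}
for $\lambda\in U(h)$. We first extend this to all $\lambda$ when $j$ is large.

In dual bases over $\F_2$, with coordinates viewed as the integers $0$ and $1$, we have
\[
W_h(\lambda)=\sum_z\prod_{i=1}^{2h}\bigl(1-2\lambda_i\,\pi(z)_i\bigr).
\]
This is a multilinear polynomial in $\lambda$ whose coefficients of degree $k$ are divisible by $2^k$. Let $2^m$ be the largest power of two dividing all its values. By M\"obius inversion, $2^m$ divides all its coefficients. So $2^{-m}W_h\bmod2$ is a nonzero Boolean function of degree at most $m$, and it is nonzero at no fewer than $2^{2h-m}$ points. If $m<h/2$, these points all lie outside $U$, which contradicts Eq.~\eqref{eq:outside} for large $j$.

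Now fix $\lambda\in L^2$ and write $W_{nj}(\lambda)=\sum m_\beta\beta^j$. By Eq.~\eqref{eq:divisible} and the $2$-adic case of Lemma~\ref{lem:power}, the terms with $v(\beta)<n/2$ contribute zero at $j=1$. Since $n$ is odd, $2^{(n+1)/2}$ divides $W_F(\lambda)$.

The last step is classical. By Eq.~\eqref{eq:APN},
\[
\sum_{\lambda\ne0}W_F(\lambda)^2\bigl(W_F(\lambda)^2-2Q\bigr)=(2Q^4-2Q^3)-2Q(Q^3-Q^2)=0.
\]
Each summand is nonnegative by the divisibility just proved. So each vanishes, and $F$ is almost bent.
\end{proof}

\section{APN power functions of degree three}
Let $\wt(j)$ be the binary weight of the least nonnegative residue of $j$ modulo $2^n-1$. If $x^d$ is AB, then $d$ is invertible modulo $2^n-1$, and by~\cite{CCD}
\begin{equation}\label{eq:digits}
\wt(dj)-\wt(j)<n/2\qquad\text{for all }j.
\end{equation}
In this section $n$ is a sufficiently large prime.

\begin{lemma}\label{lem:shape}
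Let $d$ be an AB exponent of weight three. Up to multiplication by a power of $2$, we have $d\equiv1+\sigma+\sigma^3$, where $\sigma$ is a power of $2$.
\end{lemma}
\begin{proof}
Let $d=2^{i_1}+2^{i_2}+2^{i_3}$, and put $a=i_1-i_3$ and $b=i_3-i_2$. Suppose that for some integer $t$ the numbers $ta/n$, $tb/n$ and $t(a+b)/n$ all have distance greater than $1/4$ from $\ZZ$. Let $J$ be the set of $i\in\ZZ/n\ZZ$ for which $ti\bmod n$ lies in $[0,n/4]$. The three sets $J+i_k$ are disjoint. So $j=\sum_{i\in J}2^i$ satisfies $\wt(dj)-\wt(j)=2\#J>n/2$, contradicting Eq.~\eqref{eq:digits}.

Hence, for every numbering of $i_1,i_2,i_3$, the lattice $\ZZ^2+\ZZ(a/n,b/n)$ misses the open triangle $T$ with vertices $(\frac14,\frac14)$, $(\frac12,\frac14)$, $(\frac14,\frac12)$. By the flatness theorem, a planar convex set without lattice points has bounded width along some nonzero dual lattice vector. This gives a nontrivial relation $\sum u_ki_k\equiv0\pmod n$ with $\sum u_k=0$ and absolutely bounded coefficients. Since $n$ is a large prime, we may take the $u_k$ coprime. None is zero, as the $i_k$ are distinct. After renumbering, the relation reads $xa\equiv yb$ with coprime $x\ge y\ge1$.

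The multiples of $(a/n,b/n)$ are $n$ equally spaced points on the circle $x\alpha=y\beta$ in $(\mathbb R/\ZZ)^2$. Only finitely many circles occur, so for large $n$ the circle itself must miss $T$. On $T$, the form $x\alpha-y\beta$ takes all values strictly between $(x-2y)/4$ and $(2x-y)/4$. This interval contains an integer if $x+y>4$, and also for $(x,y)=(1,1)$ and $(3,1)$. So $(x,y)=(2,1)$, and we can take $\sigma=2^{-a}$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $d=1+\sigma+\sigma^3$ be as above, and write $2\equiv\sigma^k$ with $0<|k|<n/2$. Then $|k|\le2$.
\end{lemma}
\begin{proof}
Label the binary digit $\sigma^i$ by $i\in\ZZ/n\ZZ$, so that a carry moves from position $i$ to position $i+k$. We build $j$ by tiling $\ZZ/n\ZZ$ with the following blocks. Positions are counted from the start of a block.
\begin{center}
\begin{tabular}{@{}ccll@{}}
\toprule
Block & Length & Ones of $j$ & Contribution to $dj$\\
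\midrule
I & $7$ & $0,2,3$ & $0,1,\dots,6$, and a carry to $3+k$\\
II & $4$ & $0$ & $0,1,3$; position $2$ is vacant\\
III & $1$ & none & none; position $0$ is vacant\\
\bottomrule
\end{tabular}
\end{center}
Suppose that the blocks are used $n_1,n_2,n_3$ times and that every carry lands in a vacancy. As $d$ is invertible, the digits of $dj$ are not all ones. So
\[
\wt(dj)-\wt(j)=5n_1+2n_2=\frac n2+\frac{3n_1-n_3}{2}.
\]

Let $|k|\ge4$. Lay blocks one after another in the direction of the sign of $k$. Any position still ahead can be made a vacancy by using blocks II and at most two blocks III, while covering at most two positions beyond it. This is seen by considering its distance modulo $4$.

If $|k|\ge25$, begin with four consecutive blocks I and then provide their four vacancies, which are seven positions apart. If $|k|\le24$, lay one block I, provide its vacancy, and do this four times. In both cases finish with blocks II and at most three blocks III. Then $n_1=4$ and $n_3\le11$, which contradicts Eq.~\eqref{eq:digits}.

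For $k=3$, a block of length $13$ with ones of $j$ at $0,2,3,6,8$ gives ones of $dj$ at all its positions except $10$. For $k=-3$, a block of length $9$ with ones at $0,4,5$ gives ones at all its positions except $5$. In both cases no carry leaves the block, and its contribution to $\wt(dj)-\wt(j)$ exceeds half its length by $1/2$. Four such blocks, completed by blocks II and at most three blocks III, again contradict Eq.~\eqref{eq:digits}.
\end{proof}

One of the four remaining exponents needs a separate argument.

\begin{lemma}\label{lem:last}
Let $\theta=2^{(n+1)/2}$. Then $F(x)=x^{2\theta+3}$ is not APN.
\end{lemma}
\begin{proof}
The map $x\mapsto t=x^\theta+x+1$ is two-to-one onto the elements of trace one. With $u=t^\theta$ we have $t+u=x^2+x$, and expanding gives
\[
F(x+1)+F(x)=t^3+t^2u+u^2.
\]
It suffices to find two elements $t$ of trace one with the same image. Take $r=2$. The right side lifts to the map
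\[
(t,u)\longmapsto(a,b)=(t^3+t^2u+u^2,\ u^3+u^2t^2+t^4)
\]
of $\A^2$, which commutes with $\Theta$. Elimination gives $u(a+t^3)=b+t^4$ and
\[
t^8+bt^5+a^2t^3+abt^2+a^3+b^2=0.
\]
At $a=0$ this becomes $t^8+bt^5+b^2$. The latter is irreducible over $\overline\F_2(b)$, since the substitution $b=t^5y$ turns it into $y^2+y=t^{-2}$. Its Newton polygon at $b=\infty$ shows that the Galois group contains an element of cycle type $(3,5)$. A transitive group of degree $8$ containing a $5$-cycle and a $3$-cycle contains $A_8$. So our map has degree $8$ and geometric monodromy group $A_8$ or $S_8$.

Over a $1$-stable dense open set where the map is finite \'etale, let $Z$ be the variety of triples $(p_1,p_2,p_3)$ of distinct points in a fibre. It is irreducible. No subgroup of index two in a point stabilizer contains the stabilizer of three points, so the double cover $\Theta y+y=p_1$ of $Z$ is irreducible too.

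By Eq.~\eqref{eq:irreducible}, both varieties have $(1+o(1))2^n$ fixed points of $\Theta^n$. Thus a proportion $\frac12+o(1)$ of the triples in $Z(n)$ has $\Tr(p_1)=1$. By symmetry, the mean number of entries of trace one is $\frac32+o(1)$. Some triple therefore has two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The Kasami and Welch functions are APN; see~\cite{CarletBook}. Conversely, an APN power function of degree three has a binary parametrization of type $(3,3)$, so it is AB by Theorem~\ref{thm:main}. Lemmas~\ref{lem:shape} and~\ref{lem:blocks} leave four cases, up to powers of $2$.

The value $k=-1$ gives $d=13$, and $k=2$ gives the Welch exponent. The value $k=-2$ is excluded by Lemma~\ref{lem:last}. Finally, $k=1$ gives $d=11$. This is not APN for large $n$, because the Gold and Kasami numbers are the only fixed odd exponents that are APN for infinitely many $n$~\cite{HM}.
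\end{proof}

Dobbertin's conjecture remains open for higher degrees and for general $n$. We also do not know whether Theorem~\ref{thm:main} holds for arbitrary coefficients in $L$. Binary coefficients were needed in Proposition~\ref{prop:finite}, where $h$ had to be coprime to the denominators of the slopes.

\begin{thebibliography}{99}
\bibitem{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. \textbf{86} (1964), 255--261.
\bibitem{BCCDK} L. Budaghyan, M. Calderini, C. Carlet, D. Davidova, and N. Kaleyski, \emph{On two fundamental problems on APN power functions}, IEEE Trans. Inform. Theory \textbf{68} (2022), 3389--3403.
\bibitem{CCD} A. Canteaut, P. Charpin, and H. Dobbertin, \emph{Weight divisibility of cyclic codes, highly nonlinear functions on $\F_{2^m}$, and crosscorrelation of maximum-length sequences}, SIAM J. Discrete Math. \textbf{13} (2000), 105--138.
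\bibitem{Carlet18} C. Carlet, \emph{Characterizations of the differential uniformity of vectorial functions by the Walsh transform}, IEEE Trans. Inform. Theory \textbf{64} (2018), 6443--6453.
\bibitem{CarletBook} C. Carlet, \emph{Boolean functions for cryptography and coding theory}, Cambridge University Press, 2021.
\bibitem{CCZ} C. Carlet, P. Charpin, and V. Zinoviev, \emph{Codes, bent functions and permutations suitable for DES-like cryptosystems}, Des. Codes Cryptogr. \textbf{15} (1998), 125--156.
\bibitem{CH} K. Cheng and J. Hu, \emph{On the APN property of $x^{2^t-1}$ over $\F_{2^n}$}, arXiv:2612.01066, 2026.
\bibitem{Deligne} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.
\bibitem{Dobbertin} H. Dobbertin, \emph{Almost perfect nonlinear power functions on $GF(2^n)$: a new case for $n$ divisible by $5$}, Finite Fields and Applications (Augsburg, 1999), Springer, 2001, 113--121.
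\bibitem{DK} V. Drinfeld and K. S. Kedlaya, \emph{Slopes of indecomposable $F$-isocrystals}, Pure Appl. Math. Q. \textbf{13} (2017), 131--192.
\bibitem{FSS} J. Fuchs, B. Schellekens, and C. Schweigert, \emph{From Dynkin diagram symmetries to fixed point structures}, Comm. Math. Phys. \textbf{180} (1996), 39--97.
\bibitem{HM} F. Hernando and G. McGuire, \emph{Proof of a conjecture on the sequence of exceptional numbers, classifying cyclic codes and APN functions}, J. Algebra \textbf{343} (2011), 78--92.
\bibitem{Jantzen} J. C. Jantzen, \emph{Darstellungen halbeinfacher algebraischer Gruppen und zugeordnete kontravariante Formen}, Bonner Math. Schriften \textbf{67} (1973).
\bibitem{KatzBetti} N. M. Katz, \emph{Sums of Betti numbers in arbitrary characteristic}, Finite Fields Appl. \textbf{7} (2001), 29--44.
\bibitem{KatzLarsen} N. M. Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins University Press, 2004, 521--560.
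\bibitem{KL} T. Kaufman and S. Lovett, \emph{New extension of the Weil bound for character sums with applications to coding}, Proc. 52nd IEEE FOCS, 2011, 788--796.
\bibitem{Kedlaya} K. S. Kedlaya, \emph{\'Etale and crystalline companions, I}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).
\bibitem{Kolsch} L. K\"olsch, \emph{The Walsh spectrum of the Dobbertin APN function}, arXiv:2611.18907, 2026.
\bibitem{Laumon} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.
\bibitem{Varshavsky} Y. Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. \textbf{17} (2007), 271--319.
\end{thebibliography}
\end{document}
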